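\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathcal{N}}

\title{A short proof of the clique bounds for $1$-planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gollin, Hendrey, Methuku, Tompkins and Zhang found the maximum number of
cliques of each size, and of all sizes together, in an $n$-vertex $1$-planar
graph, and they described the extremal graphs. We give a short proof of these
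results which needs neither a computer search nor a prior classification of
small $1$-planar graphs and their drawings. The main step is to count
triangles one neighbourhood at a time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A graph is \emph{$1$-planar} if it has a drawing in the sphere with at most
one crossing on each edge. These graphs go back to Ringel~\cite{Ringel}, and
Bodendiek, Schumacher and Wagner~\cite{BSW} showed that on $n\ge3$ vertices
they have at most $4n-8$ edges. The corresponding problem for larger cliques
was solved by Gollin, Hendrey, Methuku, Tompkins and Zhang~\cite{GHMTZ}. The
purpose of this paper is to give a simpler proof of their solution.

Write $\N_t(G)$ for the number of cliques of size $t$ in a graph $G$, and
$\N_*(G)$ for the number of all cliques, the empty one included. Since $K_6$
is $1$-planar and $K_7$ is not, the cases of interest are
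$t\in\{3,4,5,6,*\}$. For $k\ge1$ and $s\in\{0,1,2\}$, put
\[
 b_t(3k+s):=
 \begin{cases}
  19k+5s-18 & \text{if } t=3,\\
  (k-1)\binom6t+\binom{s+3}{t} & \text{if } t\in\{4,5,6\},\\
  56(k-1)+2^{s+3} & \text{if } t=*.
 \end{cases}
\]

\begin{theorem}[\cite{GHMTZ}]\label{thm:values}
Let $t\in\{3,4,5,6,*\}$ and $n\ge3$, with $n\ge6$ if $t=3$. The maximum of
$\N_t(G)$ over all $n$-vertex $1$-planar graphs $G$ is $b_t(n)$, except that
it is $32$ when $t=3$ and $n=8$.
\end{theorem}

Call a $1$-planar graph \emph{$t$-extremal} if no $1$-planar graph of the
same order has a larger value of $\N_t$. On $n\le6$ vertices the only
$t$-extremal graph is $K_n$, unless $n<t$, in which case every graph is.
The larger ones are described recursively. Suppose that $G$ has a $1$-planar
drawing in which some triangle has no crossed edge and has vertices on both
sides. Then $G$ is a \emph{stitch} of the subgraphs drawn in the two closed
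discs bounded by this triangle. (This is equivalent to the definition
in~\cite{GHMTZ}.) Below, $+$ denotes the join and $\overline{P_6}$ is the
complement of the path on six vertices.

\begin{theorem}[\cite{GHMTZ}]\label{thm:structure}
Let $t\in\{3,4,5,6,*\}$. A graph $G$ with at least seven vertices is
$t$-extremal if and only if one of the following holds.
\begin{enumerate}[label=\upshape(\alph*)]
\item Either $t\in\{3,4,*\}$ and $G\cong K_3+C_4$, or $t=3$ and
$G\cong K_{2,2,2,2}$.
\item $G$ is a stitch of graphs $G_1$ and $G_2$, where $G_i$ has $3k_i+s_i$
vertices with $s_i\in\{0,1,2\}$, and
\begin{itemize}
\item if $t=3$, then $k_1,k_2\ge2$, $s_1+s_2\le2$, and each $G_i$ is
$t$-extremal or isomorphic to $K_2+\overline{P_6}$;
\item if $t\in\{4,5,*\}$, then $s_1s_2=0$ and each $G_i$ is $t$-extremal;
\item if $t=6$, then $s_1+s_2\le2$ and each $G_i$ is $t$-extremal.
\end{itemize}
\end{enumerate}
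\end{theorem}

\subsection{Related results}
A planar graph on $n\ge3$ vertices has at most $3n-8$ triangles, by Hakimi and
Schmeichel~\cite{HS}, and at most $n-3$ copies of $K_4$, by Alon and
Caro~\cite{AC} and by Wood~\cite{Wood}. The proof in~\cite{GHMTZ} reduces to
these bounds by deleting crossed edges one by one. For graphs without $K_6$
this gives at most $6n-14$ triangles, which is not enough for small $n$, and a
computer search through plane graphs with up to twenty vertices closes the
gap. That proof also uses Suzuki's results on unique drawings~\cite{Suzuki}
and Korzhik's description of the $1$-planar graphs on seven
vertices~\cite{Korzhik}. More recently, Huang and Zhang~\cite{HZ} counted
cliques in $7$-connected $1$-planar graphs, and Li and Lian~\cite{LL} did so
in $1$-planar graphs with $4n-8$ edges.

\subsection{Overview of the proof}
From~\cite{GHMTZ} we keep the induction along uncrossed triangles, the use of
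rich drawings, and the observation that disjoint triangles cross an even
number of times. What changes is the treatment of the graphs which do not
split. In such a graph the neighbours of a vertex $v$ lie on an uncrossed
cycle, and two chords of this cycle cross only if their ends form a $K_5$
with~$v$. Neighbourhoods are therefore nearly outerplanar, and adding up their
numbers of edges bounds the number of triangles (Lemma~\ref{lem:triangles}).
Besides replacing the deletion process, this count shows where there is room
to spare: every crossing outside a $K_5$ saves a third of a triangle. This
leads to the sharp bound $6n-18$, which is smaller than $b_3(n)$ for every
$n\ge9$, so that no range of small cases is left to search. The bound for
$K_4$ follows from the one for triangles, and a single induction then handles
all five values of~$t$. Apart from elementary facts about plane graphs, the
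only result we quote is Dirac's lemma on chordal graphs.

\subsection{Structure of the paper}
Section~\ref{sec:prelims} fixes the terminology, and
Section~\ref{sec:constructions} gives the lower bounds.
Section~\ref{sec:rich} concerns drawings of edge-maximal graphs. The counting
is done in Section~\ref{sec:prime} and the induction in
Section~\ref{sec:main}. Section~\ref{sec:conclusion} records a consequence
for $4$-connected graphs.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple. A \emph{$1$-drawing} is a drawing in the sphere
in which every edge is crossed at most once and, as one may always assume,
adjacent edges do not cross. In particular, every triangle is a simple closed
curve and has two open \emph{sides}. A subgraph is \emph{uncrossed} if none of
its edges is crossed. The uncrossed edges form a spanning plane subgraph, the
\emph{skeleton}. An uncrossed triangle is \emph{facial} if one of its sides
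contains no vertex, and hence no edge. The four ends of two crossing edges are
the \emph{ends} of the crossing, and a further vertex adjacent to all four is
an \emph{apex} of the crossing. The Jordan curve theorem gives the following.
\begin{equation}\label{eq:parity}
 \text{Two vertex-disjoint triangles which cross do so at least twice.}
\end{equation}

Consider a $1$-drawing with $n\ge3$ vertices, $m$ edges and $c$ crossings. The
$4c$ half-edges at the crossings form a simple bipartite plane graph on $n+c$
vertices, so $4c\le2(n+c)-4$. Deleting one edge at each crossing leaves a
plane graph. We obtain the known bounds~\cite{BSW,CH}
\begin{equation}\label{eq:basic}
 c\le n-2\qquad\text{and}\qquad m\le 3n-6+c\le 4n-8 .
\end{equation}

A graph is \emph{chordal} if it has no induced cycle of length at least four,
and a vertex is \emph{simplicial} if its neighbours form a clique.
Dirac~\cite{Dirac} proved that every chordal graph which is not complete has
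two non-adjacent simplicial vertices. We also need a form of the theorem of
Hakimi and Schmeichel~\cite{HS}, whose proof we include.

\begin{lemma}\label{lem:planar}
A plane triangulation with $n\ge4$ vertices has at most $3n-8$ triangles, and
at most $3n-10$ if it is not chordal.
\end{lemma}

\begin{proof}
If all triangles are facial, there are $2n-4$ of them. This suffices, since
triangulations with $n\le5$ are chordal. Otherwise cut along a non-facial
triangle and apply induction to the two parts. They have $n+3$ vertices in
total and share one triangle, and every induced cycle lies in one of them.
\end{proof}

\section{Constructions}\label{sec:constructions}

If $G$ is a stitch of $G_1$ and $G_2$, then every clique of $G$ lies in $G_1$
or in $G_2$, and so
\begin{equation}\label{eq:stitch}
 \N_t(G)=\N_t(G_1)+\N_t(G_2)-b_t(3),
\end{equation}
because $\N_t(K_3)=b_t(3)$. The function $b_t$ behaves in a matching way.

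\begin{lemma}\label{lem:arithmetic}
Let $n_1,n_2\ge3$ have residues $s_1,s_2\in\{0,1,2\}$ modulo $3$. Then
\[
 b_t(n_1)+b_t(n_2)-b_t(3)\le b_t(n_1+n_2-3),
\]
with equality if and only if $s_1s_2=0$, or $s_1=s_2=1$ and $t\in\{3,6\}$.
\end{lemma}

\begin{proof}
We have $b_t(3k+s)=b_t(3)+(k-1)g_3+g_s$, where $g_0=0$ and the other values
are as follows.
\[
\begin{array}{c|ccccc}
 t&3&4&5&6&*\\ \hline
 (g_1,g_2,g_3)&(5,10,19)&(1,5,15)&(0,1,6)&(0,0,1)&(8,24,56)
\end{array}
\]
In every column $g_1+g_2<g_3$ and $2g_2<g_3+g_1$. Also $2g_1\le g_2$, with
equality just for $t\in\{3,6\}$.
\end{proof}

For $r\ge4$, let $F_r$ be the graph on $v_1,\dots,v_r$ in which $v_iv_j$ is an
edge when $|i-j|\in\{1,2,r-1\}$, and let $Z_{r+2}:=K_2+F_r$. To draw this
graph, place the path $v_1\cdots v_r$ between two vertices $x$ and $y$. Join
$x$ to the $v_i$ with odd $i$ and $y$ to the $v_i$ with even $i$, and complete
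the outer cycle $xv_1yv_r$. Two faces are triangles and the others are
quadrilaterals. Adding both diagonals to each quadrilateral gives a
$1$-drawing of $Z_{r+2}$ with two facial triangles (see
Figure~\ref{fig:main}). The first three of these graphs are
\[
 Z_6\cong K_6,\qquad Z_7\cong K_3+C_4,\qquad Z_8\cong K_2+\overline{P_6},
\]
and they have $20$, $25$ and $30$ triangles, respectively.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95,
 vertex/.style={circle,draw,fill=white,inner sep=0pt,minimum size=13pt,
 font=\scriptsize},
 sk/.style={line width=1.1pt}, dg/.style={blue}]
 \node[vertex] (x) at (2.5,2.2) {$x$};
 \node[vertex] (y) at (2.5,-2.2) {$y$};
 \node[vertex] (v1) at (0,0.25) {$v_1$};
 \node[vertex] (v2) at (1,-0.25) {$v_2$};
 \node[vertex] (v3) at (2,0.25) {$v_3$};
 \node[vertex] (v4) at (3,-0.25) {$v_4$};
 \node[vertex] (v5) at (4,0.25) {$v_5$};
 \node[vertex] (v6) at (5,-0.25) {$v_6$};
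 \draw[sk] (v1)--(v2)--(v3)--(v4)--(v5)--(v6);
 \foreach \i in {1,3,5,6} {\draw[sk] (x)--(v\i);}
 \foreach \i in {1,2,4,6} {\draw[sk] (y)--(v\i);}
 \draw[dg] (v1)--(v3)--(v5) (v2)--(v4)--(v6);
 \draw[dg] (v2)--(x)--(v4) (v3)--(y)--(v5);
 \begin{scope}[shift={(9,0)}]
  \node[vertex] (v) at (0,0) {$v$};
  \node[vertex] (w1) at (90:1.9) {$w_1$};
  \node[vertex] (u3) at (150:1.9) {$u_3$};
  \node[vertex] (w2) at (210:1.9) {$w_2$};
  \node[vertex] (u1) at (270:1.9) {$u_1$};
  \node[vertex] (w3) at (330:1.9) {$w_3$};
  \node[vertex] (u2) at (30:1.9) {$u_2$};
  \draw[sk] (w1)--(u3)--(w2)--(u1)--(w3)--(u2)--(w1);
  \foreach \i in {1,2,3} {\draw[sk] (v)--(w\i); \draw[dg] (v)--(u\i);}
  \draw[dg] (w1)--(w2)--(w3)--(w1);
 \end{scope}
\end{tikzpicture}
\caption{Left: the graph $Z_8$, without the outer diagonals $xy$ and $v_1v_6$.
Right: the vertex $v$ in the proof of Lemma~\ref{lem:noapex}. Skeleton edges
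are thick.}
\label{fig:main}
\end{figure}

Inserting the drawing of $K_6$ into a facial triangle adds three vertices,
increases $\N_t$ by $b_t(6)-b_t(3)$, and creates a new facial triangle. Start
with $Z_{6+s}$ if $t=3$ and with $K_{3+s}$ otherwise, and repeat this
operation. This produces a $1$-planar graph with $\N_t=b_t(n)$ for every $n$
in Theorem~\ref{thm:values}.

Finally, the cube with all its face diagonals is a $1$-drawing of
$K_{2,2,2,2}$, which has $32$ triangles, $16$ copies of $K_4$ and $81$
cliques.

\begin{lemma}\label{lem:cube}
If $G$ is a stitch of $G_1$ and $G_2$, then neither $G_i$ is isomorphic to
$K_{2,2,2,2}$.
\end{lemma}

\begin{proof}
Otherwise, stitching $G_i$ to its mirror image would give a $1$-planar graph
with $13$ vertices and $45$ edges, contrary to~\eqref{eq:basic}.
\end{proof}

\section{Rich drawings and their skeletons}\label{sec:rich}

A $1$-planar graph is \emph{edge-maximal} if adding any edge destroys
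$1$-planarity. We always give such a graph a $1$-drawing with the fewest
crossings. If two vertices can be joined by an arc which avoids the drawing,
then they are adjacent by maximality, and the edge between them is uncrossed
by minimality. Following half-edges closely, we find such arcs around each
crossing. Thus the drawing is \emph{rich} in the sense of~\cite{GHMTZ}:
\begin{equation}\label{eq:rich}
 \text{if $v_1v_2$ crosses $w_1w_2$, then all four pairs $v_iw_j$ are
 uncrossed edges.}
\end{equation}

\begin{lemma}\label{lem:apexes}
In an edge-maximal $1$-planar graph, a crossing with two apexes spans a $K_6$
together with them. This $K_6$ is drawn as an uncrossed triangular prism with
two crossing diagonals in each quadrilateral.
\end{lemma}

\begin{proof}
Let $v_1v_2$ cross $w_1w_2$, with apexes $x$ and $y$. By~\eqref{eq:parity},
the triangles $xv_1v_2$ and $yw_1w_2$ cross again, say where $xv_1$ crosses
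$yw_1$. By~\eqref{eq:rich}, the pairs $xy$, $xw_1$ and $yv_1$ are uncrossed
edges. The second crossing of $yv_1v_2$ and $xw_1w_2$ must then be between
$yv_2$ and $xw_2$. Now~\eqref{eq:rich} gives an uncrossed prism with triangles
$xw_1v_2$ and $yv_1w_2$. Each of the other six edges lies in the only face of
the prism incident with both of its ends.
\end{proof}

Every $K_5$ consists of a crossing and an apex, because $K_5$ is not planar.
Hence, if $G$ is edge-maximal and has no $K_6$, and $p$ of its $c$ crossings
have an apex, then these apexes are unique and
\begin{equation}\label{eq:K5}
 \N_5(G)\le p\le c\le n-2 .
\end{equation}
The next statement sharpens \cite[Lemma~6.1]{GHMTZ}, and uses the same idea of
redrawing.

\begin{lemma}\label{lem:K6}
A $1$-planar graph with at least seven vertices which contains a copy $K$ of
$K_6$ is a stitch.
\end{lemma}

\begin{proof}
The triangle that we find will lie in $K$, so we may assume that the graph is
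edge-maximal. Two edges of $K$ cross, so $K$ is drawn as in
Lemma~\ref{lem:apexes}, and no other edge crosses~$K$. If a triangular face of
the prism contains a vertex, we are done. Every other region of the drawing of
$K$ is bounded by a prism edge $e$ and two half-edges. Its contents are
attached to $K$ only at the ends of $e$, so they can be moved into a thin
strip on either side of $e$, in any drawing of $K$ in which $e$ is uncrossed.

Some region contains a vertex. If we can choose it so that $e$ is on one of
the two triangles, we move its contents into that triangle. Otherwise only
the three disjoint edges joining the triangles have non-empty regions. The
prism has a perfect matching which uses an edge of each triangle. So we can
redraw $K$, keeping those three edges uncrossed, with any chosen one of them
on a triangle, and then proceed as before.
\end{proof}

For $3$-connected graphs we have a well-known normal form; compare~\cite{ABK}
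and \cite[Section~4]{GHMTZ}.

\begin{lemma}\label{lem:skeleton}
Let $G$ be a $3$-connected edge-maximal $1$-planar graph with skeleton~$S$.
Every face of $S$ is either a triangle containing no edge, or a quadrilateral
containing just its two crossing diagonals. Moreover, $S$ has minimum degree
at least $3$.
\end{lemma}

\begin{proof}
Let $v_1v_2$ cross $w_1w_2$. The edge $v_iw_j$ and the two half-edges from its
ends to the crossing form a closed curve which no edge crosses. The other two
ends of the crossing lie on one side of it. Since $\{v_i,w_j\}$ does not
separate $G$, the other side is empty. Thus $v_1w_1v_2w_2$ bounds a face of
$S$ as described.

Any other face of $S$ contains no edge, so the vertices on its boundary are
pairwise joined by uncrossed edges. There are at most three of them, since
otherwise a new vertex in the face would give a plane $K_5$. As $S$ is not a
forest, the face is a triangle.

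A vertex meets at least two edges of $S$, as it lies on a facial cycle.
Suppose that $v$ has just two neighbours $w,w'$ in $S$. Both faces at $v$ then
have the edge $ww'$ as a boundary edge or as a diagonal. So both are
triangles, and $v$ has degree $2$ in $G$, which is impossible.
\end{proof}

\section{Bounding the number of cliques in prime graphs}\label{sec:prime}

Call a graph \emph{prime} if it is a $3$-connected edge-maximal $1$-planar
graph with at least seven vertices which is not a stitch. Throughout this
section, $G$ is a prime graph with $n$ vertices, $m$ edges and skeleton $S$,
and \emph{face} means face of $S$. Every uncrossed triangle of $G$ is facial,
and $G$ has no $K_6$ by Lemma~\ref{lem:K6}.

Let $a$ be the number of triangular faces, let $c$ be the number of crossings
(that is, of quadrilateral faces), and let $p$ be the number of crossings with
an apex. Write $d(v)$ for the degree of $v$ in $S$ and $\deg(v)$ for its
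degree in $G$. Euler's formula gives
\begin{equation}\label{eq:euler}
 a+2c=2n-4,\qquad m=3n-6+c,\qquad \sum_{v}\bigl(4-d(v)\bigr)=8-a .
\end{equation}
In particular, $a$ is even.

\subsection{Two counting lemmas}

\begin{lemma}\label{lem:triangles}
$\N_3(G)\le 6n-14-\frac32a-\frac13(c-p)$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex which lies on $q(v)$ quadrilateral faces and is the apex
of $p(v)$ crossings. The faces at $v$ form a disc, bounded by an uncrossed
cycle $C$ which passes once through each neighbour of $v$. Exactly $q(v)$
chords of $C$ are drawn inside the disc. If two chords cross outside it, then
$v$ is an apex of their crossing. So after deleting at most $p(v)$ of the
outside chords the rest do not cross, and there are then at most $\deg(v)-3$
of them. The triangles at $v$ correspond to the edges and chords of $C$, so
there are at most $2\deg(v)-3+q(v)+p(v)$ of them. Summing over $v$ and
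using~\eqref{eq:euler}, we get
\[
 3\N_3(G)\le 4m-3n+4c+p=9n-24+9c-(c-p)=18n-42-\tfrac92a-(c-p).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:K4}
$\N_4(G)\le \N_3(G)-2n+6-(c-p)$.
\end{lemma}

\begin{proof}
Pass to the plane by removing a point which is not on the drawing. Each of the
$a+4c$ triangles drawn within a single face has a side without vertices, and
this side is unbounded for at most two of them. Thus at most
$\N_3(G)-a-4c+2$ triangles have a vertex inside.

There are $c$ copies of $K_4$ which contain a pair of crossing edges. Any
other copy is a plane graph, with an outer triangle $T$ and a vertex inside
$T$. Suppose that two such copies have the same outer triangle $T$, and inner
vertices $u$ and $v$. The edges from $u$ to $T$ divide the inside of $T$ into
three triangles, one of which contains $v$. The edge from $v$ to the opposite
vertex of $T$ therefore crosses an edge at $u$. By~\eqref{eq:rich}, $uv$ is an
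uncrossed edge, so $T$, $u$ and $v$ span a $K_5$. This $K_5$ determines $T$ as
the outer boundary of its drawing. A third copy with outer triangle $T$ would
give a $K_6$. Hence
\[
 \N_4(G)\le c+\bigl(\N_3(G)-a-4c+2\bigr)+\N_5(G),
\]
and the lemma follows from~\eqref{eq:K5} and~\eqref{eq:euler}.
\end{proof}

\subsection{Skeletons with few triangular faces}
When $a\ge4$ these two lemmas are all that we need. For $a\le2$ we must save a
little more.

\begin{lemma}\label{lem:noapex}
If $n\ge8$ and $a\le2$, then $p<c$.
\end{lemma}

\begin{proof}
Suppose that every crossing has an apex. Call a triangle $T=xv_1v_2$
\emph{split} if $xv_1$ and $xv_2$ are uncrossed, and $v_1v_2$ is crossed by an
edge $w_1w_2$ not incident with $x$.

\smallskip\noindent
\emph{Step 1: there is no split triangle.}
As $a\le2$, it suffices to show that each side $D$ of a split triangle $T$
contains two triangular faces. We use induction on the number of vertices
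in~$D$. The vertices $w_1$ and $w_2$ are on opposite sides of $T$, say
$w_1\in D$. No edge but $w_1w_2$ crosses $T$, so the apex of this crossing
lies on $T$ and equals $x$. If $xw_1$ is uncrossed, then so are the triangles
$xw_1v_1$ and $xw_1v_2$, and they bound two faces in $D$. Otherwise the edge
crossing $xw_1$ is not $v_1v_2$, so it misses some $v_i$. Then $xw_1v_i$ is
split and has a side contained in $D\setminus\{w_1\}$, to which induction
applies.

\smallskip\noindent
\emph{Step 2: some vertex $v$ with $d(v)=3$ is on no triangular face.}
By~\eqref{eq:euler}, at least six vertices have degree $3$ in $S$. If all of
them are on triangular faces, then there are two vertex-disjoint triangular
faces, all of whose vertices have degree $3$ in $S$. One of these faces,
together with the three quadrilaterals around it, forms a disc bounded by an
uncrossed triangle. That triangle is facial, so $n=6$, a contradiction.

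\smallskip\noindent
\emph{Step 3: the neighbours of $v$.}
The three faces at $v$ form a disc bounded by a hexagon $w_1u_3w_2u_1w_3u_2$,
where $vu_k$ crosses $w_iw_j$ whenever $\{i,j,k\}=\{1,2,3\}$ (see
Figure~\ref{fig:main}). At most one of the pairs $u_iw_i$ is an edge. Indeed,
two such edges $u_iw_i$ and $u_jw_j$ would cross outside the disc, and then
$w_iw_j$ would be uncrossed by~\eqref{eq:rich}. The apex of the crossing on
$vu_k$ is $w_k$, $u_i$ or $u_j$, and accordingly $u_kw_k$, $u_iw_i$ or
$u_jw_j$ is an edge. So exactly one such edge exists, say $u_3w_3$, and $u_3$
is the apex of the crossings on $vu_1$ and $vu_2$. It follows that
$v,w_1,w_2,u_1,u_2$ are common neighbours of $u_3$ and~$w_3$.

The triangle $u_3w_1w_3$ is not split, so $u_3w_3$ is crossed by some edge
$xy$. Let $z$ be the apex of this crossing. If $z'\notin\{x,y,z\}$ is a common
neighbour of $u_3$ and $w_3$, then by~\eqref{eq:parity} one of $z'u_3,z'w_3$
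crosses one of $xz,yz$. So there are at most two such $z'$, and hence at most
five common neighbours in all. Thus $x,y\in\{v,w_1,w_2,u_1,u_2\}$. The edges
$vu_3$, $w_1w_3$ and $w_2w_3$ are crossed, so~\eqref{eq:rich} forces
$\{x,y\}=\{u_1,u_2\}$.

Now $u_3u_1w_3u_2$ bounds a face, and so do the uncrossed triangles
$u_3w_2u_1$ and $u_3w_1u_2$. Add to these the three faces at $v$. Every
boundary edge of these six faces lies on two of them, so they cover the
sphere. Hence $n=7$, a contradiction.
\end{proof}

For $a=0$ we split the triangles between two triangulations. Li and
Lian~\cite{LL} use this splitting, together with SPQR trees, to find the exact
maximum in this case. A short argument gives the weaker bound that we need.

\begin{lemma}\label{lem:optimal}
Let $a=0$. If $n=8$, then $G\cong K_{2,2,2,2}$, and if $n\ge9$, then
$\N_3(G)\le6n-18$.
\end{lemma}

\begin{proof}
We have $\deg(v)=2d(v)\ge6$ for all $v$. If $n=8$, then $G$ is therefore
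$6$-regular, which gives the first statement.

Let $n\ge9$. The quadrangulation $S$ is bipartite, with classes $V_1$ and
$V_2$ of sizes $n_1\ge n_2$, so $n_1\ge5$. Adding to $S$ the diagonals with
ends in $V_i$ gives a triangulation $T_i$. Every triangle of $G$ has two
vertices in some $V_i$, and then it lies in $T_i$. By Lemma~\ref{lem:planar},
it suffices to show that the induced subgraph $H:=T_1[V_1]$ is not chordal.

The plane graph $H$ has $c=n-2\le2n_1-2$ edges, and each of its vertices $v$
has degree $d(v)\ge3$. Each face of $H$ is bounded by the cycle around a
vertex of $V_2$, so $H$ is $2$-connected. Suppose that $H$ is chordal. It is
not complete, so by Dirac's lemma we can delete two non-adjacent simplicial
vertices, and then further simplicial vertices until three vertices remain.
Deleting a simplicial vertex preserves $2$-connectivity throughout this
process. Hence $H$ has at least $3+3+2(n_1-5)+3=2n_1-1$ edges, a
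contradiction.
\end{proof}

\begin{lemma}\label{lem:eight}
If $n=8$, $a=2$ and $\N_3(G)\ge30$, then $G\cong K_2+\overline{P_6}$.
\end{lemma}

\begin{proof}
Here $m=23$. Let $a(v)\le2$ be the number of triangular faces at $v$, so that
$2d(v)-a(v)=\deg(v)\le7$. Thus $d(v)\le4$, and $d(v)=4$ implies $a(v)\ge1$.
By~\eqref{eq:euler}, two vertices have $d(v)=4$, and six \emph{small} vertices
have $d(v)=3$.

No small vertex $v$ has $a(v)=2$. Otherwise $\deg(v)=4$, and the three
neighbours of $v$ in $S$ all lie on triangular faces. One of them is small, so
it has degree at most $5$ in $G$. Deleting it and $v$ leaves at least $15$
edges, that is, a $K_6$.

The complement $\overline G$ therefore has five edges and maximum degree at
most $2$, and its vertices of degree $2$ are the small vertices on triangular
faces. If there are $j$ of them, then inclusion--exclusion gives
\[
 \N_3(G)=\tbinom83-5\cdot6+j-\N_3(\overline G)=26+j-\N_3(\overline G).
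\]
Since $\sum_v a(v)=6$, we have $j\le4$. Hence $j=4$, the graph $\overline G$
has no triangle, and the two triangular faces are vertex-disjoint. The two
vertices with $d(v)=4$ are isolated in $\overline G$, and the two vertices
$y,z$ on no triangular face have degree $1$ in $\overline G$. In $S$, the
vertex $y$ has at most one neighbour on each triangular face, as uncrossed
triangles are facial. So $yz$ is an edge of $G$. The path from $y$ to $z$ in
$\overline G$ thus misses at most three vertices of degree $2$. These cannot
form a cycle, so the path has six vertices.
\end{proof}

\subsection{The bounds}

\begin{proposition}\label{prop:prime}
If $n\ge8$ and $G\not\cong K_{2,2,2,2}$, then
\[
 \N_3(G)\le6n-18,\quad \N_4(G)\le4n-13,\quad \N_5(G)\le n-3,\quad
 \N_*(G)\le16n-41 .
\]
\end{proposition}

\begin{proof}
If $a\ge4$, then $c\le n-4$, and Lemma~\ref{lem:triangles} gives
$\N_3(G)\le6n-20$. If $a\le2$, then $p\le c-1$ by Lemma~\ref{lem:noapex}. In
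this case $\N_3(G)\le6n-18$, by Lemma~\ref{lem:triangles} for $a=2$ and by
Lemma~\ref{lem:optimal} for $a=0$. In both cases the second bound now follows
from Lemma~\ref{lem:K4}, and the third from~\eqref{eq:K5}. For the last, add
the first three to $1+n+m\le5n-7$.
\end{proof}

Say that a graph is \emph{$t$-exceptional} if it is $K_3+C_4$ and
$t\in\{3,4,*\}$, or if it is $K_2+\overline{P_6}$ or $K_{2,2,2,2}$ and $t=3$.

\begin{corollary}\label{cor:prime}
If $t\in\{3,4,*\}$ and $\N_t(G)\ge b_t(n)$, then $G$ is $t$-exceptional.
\end{corollary}

\begin{proof}
Let $n=7$. As $G$ has no $K_6$, its complement contains two disjoint edges or
a triangle. So $G$ is a subgraph of $K_3+C_4$ or of $K_4+\overline{K_3}$. For
these graphs $(\N_3,\N_4,\N_*)$ equals $(25,16,72)$ and $(22,13,64)$,
respectively, and the first triple is $(b_3(7),b_4(7),b_*(7))$. Every edge of
$K_3+C_4$ lies in a $K_4$, so $G\cong K_3+C_4$.

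Let $n\ge8$. The graph $K_{2,2,2,2}$ has $\N_4<b_4(8)=20$ and
$\N_*<b_*(8)=88$, so we may assume that Proposition~\ref{prop:prime} applies.
We have
\[
 b_3(n)\ge\tfrac{19n-62}{3},\qquad b_4(n)\ge5n-20,\qquad
 b_*(n)\ge\tfrac{56n-184}{3}.
\]
These exceed the bounds of the proposition unless $t=3$ and $n=8$. In that
case $a=2$ by Lemmas~\ref{lem:triangles} and~\ref{lem:optimal}, and
Lemma~\ref{lem:eight} applies.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\begin{proposition}\label{prop:induction}
Let $t\in\{3,4,5,6,*\}$, and let $G$ be a $1$-planar graph with $n\ge3$
vertices and $\N_t(G)\ge b_t(n)$. Then
\begin{enumerate}[label=\upshape(\roman*)]
\item $\N_t(G)=b_t(n)$, unless $t=3$ and $G\cong K_{2,2,2,2}$;
\item if $n\ge7$, then $G$ is a stitch or is $t$-exceptional;
\item if $t\in\{3,4\}$ and $n\ge4$, then every edge of $G$ lies in a $K_t$.
\end{enumerate}
\end{proposition}

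\begin{proof}
We use induction on $n$. For $n\le6$ the statements follow from
$G\subseteq K_n$ and $\N_t(K_n)\le b_t(n)$. Let $n\ge7$, and assume first that
$G$ is edge-maximal.

We begin with (ii). By Lemma~\ref{lem:K6} we may assume that $G$ has no $K_6$.
Then $\N_6(G)=0<b_6(n)$, and $\N_5(G)\le n-2<b_5(n)$ by~\eqref{eq:K5}. So
$t\in\{3,4,*\}$.

Suppose that $G$ is not $3$-connected. Then it is the union of two induced
subgraphs, on $n_1,n_2\ge3$ vertices, which share exactly two vertices. By
induction and Lemma~\ref{lem:arithmetic},
\[
 \N_t(G)\le b_t(n_1)+b_t(n_2)+\varepsilon\le b_t(n-1)+b_t(3)+\varepsilon .
\]
Here $\varepsilon=0$ for $t=4$, and $\varepsilon=-1$ for $t=*$ because the
empty clique is counted twice. For $t=3$ we may take $\varepsilon=2$, unless
both subgraphs are $K_{2,2,2,2}$, in which case $\N_3(G)=64<b_3(14)$. Now
$b_t(n)-b_t(n-1)$ is at least $5$, $1$ and $8$ for $t=3$, $4$ and $*$,
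respectively, while $b_t(3)+\varepsilon$ equals $3$, $0$ and $7$. So
$\N_t(G)<b_t(n)$, a contradiction. Hence $G$ is a stitch or is prime, and
Corollary~\ref{cor:prime} gives~(ii).

The $t$-exceptional graphs satisfy (i) and (iii). If $G$ is a stitch of graphs
$G_1$ and $G_2$ on $n_1$ and $n_2$ vertices, then \eqref{eq:stitch}, induction
and Lemmas~\ref{lem:cube} and~\ref{lem:arithmetic} give
\begin{equation}\label{eq:chain}
 \N_t(G)=\N_t(G_1)+\N_t(G_2)-b_t(3)\le b_t(n_1)+b_t(n_2)-b_t(3)\le b_t(n).
\end{equation}
This proves (i). It also shows that $\N_t(G_i)=b_t(n_i)$ for both $i$, and as
$n_i\ge4$, statement (iii) follows by induction.

Now let $G$ be arbitrary, and let $G'$ be an edge-maximal $1$-planar graph
containing $G$ as a spanning subgraph. The proposition holds for $G'$. If
$t=3$ and $G'\cong K_{2,2,2,2}$, then $G=G'$, since each edge of $G'$ is in
four triangles. Otherwise $\N_t(G)=\N_t(G')=b_t(n)$, so $G$ contains every
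clique counted by $\N_t(G')$. For $t=*$ this means that $G=G'$, and by~(iii)
the same is true for $t\in\{3,4\}$. For $t\in\{5,6\}$ we saw that $G'$
contains a $K_6$. Each edge of this $K_6$ lies in a $K_t$, so $G$ contains it
too, and $G$ is a stitch by Lemma~\ref{lem:K6}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Combine Proposition~\ref{prop:induction}(i) with the constructions of
Section~\ref{sec:constructions}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Call a $1$-planar graph on $n\ge4$ vertices \emph{tight} if $\N_t=b_t(n)$.
Proposition~\ref{prop:induction}(i) shows that \eqref{eq:chain} holds for
every stitch. So a stitch is tight if and only if both parts are tight and
equality holds in Lemma~\ref{lem:arithmetic}. The latter is exactly the
condition on $s_1$ and $s_2$ in~(b).

For $t\ne3$, the tight graphs are the $t$-extremal ones, and the theorem
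follows from Proposition~\ref{prop:induction}(ii).

For $t=3$, no graph on four or five vertices is tight. Hence no stitch on
fewer than nine vertices is tight, and by
Proposition~\ref{prop:induction}(ii) the only tight graph on eight vertices is
$K_2+\overline{P_6}$. The only $3$-extremal graph on eight vertices is
$K_{2,2,2,2}$, which by Lemma~\ref{lem:cube} is never a part of a stitch. For
all other orders $n\ge6$, tight and $3$-extremal mean the same. The theorem
again follows from Proposition~\ref{prop:induction}(ii).
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Huang and Zhang~\cite{HZ} ask for sharp clique bounds in $1$-planar graphs of
connectivity $4$, $5$ and $6$. Proposition~\ref{prop:prime} gives a partial
answer.

\begin{corollary}
For $n\ge9$, the maximum number of triangles in a $4$-connected $1$-planar
graph on $n$ vertices is $6n-18$. The same holds for $5$-connected graphs.
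\end{corollary}

\begin{proof}
An edge-maximal spanning supergraph of a $4$-connected $1$-planar graph is
prime, so Proposition~\ref{prop:prime} gives the upper bound. For $r\ge6$, the
graph $F_r$ is $3$-connected and has $2r-2$ edges and $r-2$ triangles. So
$Z_{r+2}$ is $5$-connected and has $r+2(2r-2)+(r-2)=6(r+2)-18$ triangles.
\end{proof}

For $n\ge8$, the graph $Z_n$ has $4n-14$ copies of $K_4$ and $n-4$ copies of
$K_5$. Each of these is one less than the bound in
Proposition~\ref{prop:prime}.

\begin{question}
For $n\ge9$, does $Z_n$ maximise $\N_4$ and $\N_5$ among the $4$-connected
$1$-planar graphs on $n$ vertices?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABK}
M.~J. Alam, F.~J. Brandenburg and S.~G. Kobourov,
\emph{Straight-line grid drawings of $3$-connected $1$-planar graphs},
Graph Drawing 2013, Lecture Notes in Comput. Sci. \textbf{8242}, Springer,
2013, 83--94.

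\bibitem{AC}
N.~Alon and Y.~Caro,
\emph{On the number of subgraphs of prescribed type of planar graphs with a
given number of vertices},
Ann. Discrete Math. \textbf{20} (1984), 25--36.

\bibitem{BSW}
R.~Bodendiek, H.~Schumacher and K.~Wagner,
\emph{Bemerkungen zu einem Sechsfarbenproblem von G.~Ringel},
Abh. Math. Sem. Univ. Hamburg \textbf{53} (1983), 41--52.

\bibitem{CH}
J.~Czap and D.~Hud\'ak,
\emph{On drawings and decompositions of $1$-planar graphs},
Electron. J. Combin. \textbf{20}(2) (2013), P54.

\bibitem{Dirac}
G.~A. Dirac,
\emph{On rigid circuit graphs},
Abh. Math. Sem. Univ. Hamburg \textbf{25} (1961), 71--76.

\bibitem{GHMTZ}
J.~P. Gollin, K.~Hendrey, A.~Methuku, C.~Tompkins and X.~Zhang,
\emph{Counting cliques in $1$-planar graphs},
European J. Combin. \textbf{109} (2023), 103654; arXiv:2109.02906.

\bibitem{HS}
S.~L. Hakimi and E.~F. Schmeichel,
\emph{On the number of cycles of length $k$ in a maximal planar graph},
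J. Graph Theory \textbf{3} (1979), 69--86.

\bibitem{HZ}
Y.~Huang and L.~Zhang,
\emph{The maximum number of $k$-cliques of $7$-connected $1$-planar graphs},
arXiv:2605.06378 (2026).

\bibitem{Korzhik}
V.~P. Korzhik,
\emph{Minimal non-$1$-planar graphs},
Discrete Math. \textbf{308} (2008), 1319--1327.

\bibitem{LL}
S.~Li and L.~Lian,
\emph{Counting cliques in optimal $1$-planar graphs},
arXiv:2611.27562 (2026).

\bibitem{Ringel}
G.~Ringel,
\emph{Ein Sechsfarbenproblem auf der Kugel},
Abh. Math. Sem. Univ. Hamburg \textbf{29} (1965), 107--117.

\bibitem{Suzuki}
Y.~Suzuki,
\emph{Re-embeddings of maximum $1$-planar graphs},
SIAM J. Discrete Math. \textbf{24} (2010), 1527--1540.

\bibitem{Wood}
D.~R. Wood,
\emph{On the maximum number of cliques in a graph},
Graphs Combin. \textbf{23} (2007), 337--352.

\end{thebibliography}

\end{document}
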